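\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}

\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\ab}{\mathrm{ab}}

\title[Nilpotent Postnikov sections are cellular]{A short proof that nilpotent Postnikov sections are cellular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chach\'olski, Dror Farjoun, Flores and Scherer that a nilpotent Postnikov section $P_nX$ can be built from $X$ by pointed homotopy colimits. The proof is a finite induction on the lower central refinement of the Postnikov tower. It shows that the cofiber of $X\to P_nX$ is $\Sigma X$-acyclic, and it needs neither completion towers nor Bousfield's key lemma.
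\end{abstract}

\maketitle

\section{Introduction}

The Postnikov section $P_nX$ is usually obtained by attaching cells to $X$ along spheres. One may ask whether copies of $X$ itself would suffice, that is, whether $P_nX$ can be assembled from $X$ by pointed homotopy colimits. In that case $P_nX$ is called $X$-cellular, and we write $P_nX\gg X$. The main theorem of Chach\'olski, Dror Farjoun, Flores and Scherer \cite[Theorem~6.4]{CFFS} answers this question in the nilpotent case. The purpose of this note is to give it a simpler proof.

\medskip
\noindent
\ref{thm main}.~{\bf Theorem.}
\emph{Let $X$ be a pointed space and $n\geq 0$. If $P_nX$ is nilpotent, then $P_nX\gg X$. If moreover $X$ is connected, the cofiber of $X\to P_nX$ is $\Sigma X$-acyclic.}
\medskip

Among its consequences is that cellularization preserves nilpotent Postnikov stages (Corollary~\ref{cor stages}). The nullifications of such spaces had been determined earlier by Bousfield~\cite{B97}.

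The only previous proof we know is that of \cite{CFFS}. It goes through the modified Bousfield--Kan tower $\{z_kX\}$ of \cite{DF00}. Each $z_kX$ is shown to be $X$-cellular by means of Bousfield's key lemma and a cellular Blakers--Massey theorem (see \cite{CSW}). Convergence of the tower identifies the polyGEMs $W$ as the spaces that are retracts of some $z_kW$. A second induction controls the connected covers of $z_kX$, and finally $P_nX$ is exhibited as a retract of some $P_nz_kX$.

We keep two ideas from that proof. The induction should carry the statement that the cofiber $Y/X$ of a stage $X\subset Y$ is $\Sigma X$-acyclic, and the next stage should be cut out by a map defined on this cofiber. We apply them directly to the Postnikov tower, refined by the lower central series as in \cite[Chapter~II]{HMR}. In this tower the stage following $Y$ is the pull-back to $Y$ of the first connected cover of $Y/X$. The inductive step therefore splits into two statements, in which $Z>A$ means that $Z$ is $A$-acyclic.

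\medskip
\noindent
\ref{prop pullback}.~{\bf Proposition.}
\emph{Let $X\subset Y$ be connected, let $V\to Y/X$ be a fibration with connected fiber, and let $Y'$ be its pull-back to $Y$. If $V>\Sigma X$, then $Y'/X>\Sigma X$.}

\medskip
\noindent
\ref{prop cover}.~{\bf Proposition.}
\emph{Let $A$ be connected and let $W$ be $k$-connected, $k\geq 1$. If $W>\Sigma A$, then $W\langle k+1\rangle>\Sigma A$.}
\medskip

The first comes from a single push-out square. The second comes from writing the commutator subgroup of Kan's loop group $G$ as a homotopy colimit of powers of~$G$. The induction reaches $P_nX$ itself after finitely many steps, so there is no convergence to prove. A criterion of Chach\'olski, which we also prove, then turns acyclicity of the cofiber into cellularity. Besides classical homotopy theory we quote only the two basic results recalled in Section~\ref{sec notation}; no result of \cite{CFFS} is used.

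Both propositions have antecedents. For contractible $V$, the first is the acyclic form of \cite[Proposition~4.4(15)]{CFFS}. The second can also be deduced from the estimate for the fiber of the Hurewicz map obtained from the key lemma in \cite[Section~4]{CFFS}. Our proof of it adapts to groups the method of Bousfield and Dror Farjoun for studying symmetric products as homotopy colimits of powers \cite[Section~4.A]{DF}.

\section{Notation and set-up}\label{sec notation}

Spaces are simplicial sets, and they are replaced by Kan complexes whenever we form mapping spaces, loop spaces or homotopy groups. We write $\map$ and $\map_*$ for the unpointed and pointed mapping spaces, and $W\langle k\rangle$ for the $k$-connected cover of $W$, the homotopy fiber of $W\to P_kW$.

A pointed space $Y$ is {\bf $A$-cellular}, written $Y\gg A$, if it lies in the smallest class of pointed spaces that contains $A$ and is closed under weak equivalences and pointed homotopy colimits. Every pointed space is $S^0$-cellular. If $A$ is connected, so is every $A$-cellular space.

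\begin{thm}[{\cite[Chapter 2]{DF}}]\label{thm cell}
Retracts of $A$-cellular spaces are $A$-cellular. Every pointed space $Y$ has a cellular cover $c\colon\cell_AY\to Y$, a map with $A$-cellular source such that $\map_*(Z,c)$ is a weak equivalence for all $Z\gg A$.
\end{thm}

Let $A$ be connected. A space $N$ is {\bf $A$-null} if the inclusion of the constant maps $N\to\map(A,N)$ is a weak equivalence. For connected pointed $N$ this means $\map_*(A,N)\simeq *$. If $N$ is $A$-null, so are all unions of components of $N$ and all spaces $\map(Z,N)$.

A space $Z$ is {\bf $A$-acyclic}, written $Z>A$, if $N\to\map(Z,N)$ is a weak equivalence for every $A$-null $N$; equivalently, its nullification $P_AZ$ is contractible. When $Z$ is connected and pointed, it suffices that $\map_*(Z,N)\simeq *$ for every connected pointed $A$-null $N$.

\begin{thm}[{\cite[Theorem 3.1]{B94}, \cite[Theorem 3.A.1]{DF}}]\label{thm loop}
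For connected pointed spaces $A$ and $W$ we have $P_A\Omega W\simeq\Omega P_{\Sigma A}W$. In particular $W>\Sigma A$ if and only if $\Omega W>A$.
\end{thm}

The remaining standard properties of acyclic spaces are formal.

\begin{lemma}\label{lem formal}
Let $A$ be connected.
\begin{enumerate}
\item The $A$-acyclic spaces are closed under retracts, finite products, and unpointed homotopy colimits over categories with contractible nerve.
\item If $F\to E\to B$ is a fibration sequence with $B$ connected and $F>A$, then $E>A$ if and only if $B>A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be $A$-null. Retracts are clear, and products follow from the exponential law. Since $\map(-,N)$ turns homotopy colimits into homotopy limits, a diagram $Z\colon I\to\text{Spaces}$ with acyclic values satisfies $\map(\hocolim_I Z,N)\simeq\map(BI,N)$. This finishes (1). For (2), apply the same formula to the decomposition of $E$ as the homotopy colimit of the fibers over the simplices of $B$. It gives $\map(E,N)\simeq\map(B,N)$.
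\end{proof}

\section{Two basic inequalities}

The first inequality is due to Chach\'olski \cite[Section~20]{Ch}. We include a direct proof. It uses the classifying space of a null fiber, a familiar device in localization theory (compare \cite[Chapter~3]{DF}).

\begin{prop}\label{prop criterion}
Let $X\subset Y$ be connected pointed spaces. If $Y/X>\Sigma X$, then $Y\gg X$.
\end{prop}

\begin{proof}
We may assume that $Y$ is a Kan complex and that the $X$-cellular cover $c\colon C\to Y$ is a fibration, with fiber $\Phi$. Evaluation at the base point gives a square
\[
\xymatrix{
\map(X,C)\ar[r]\ar[d] & \map(X,Y)\ar[d]\\
C\ar[r]^c & Y.
}
\]
It is a homotopy pull-back, because $C$ is connected and the map on vertical fibers is the weak equivalence $\map_*(X,c)$. Now compare horizontal fibers. For every pointed map $v\colon X\to Y$, evaluation is a weak equivalence from the space $L(v)$ of unpointed lifts of $v$ to $\Phi$. For constant $v$ this says that $\Phi$ is $X$-null. For the inclusion $u\colon X\subset Y$ it says that the evaluation $X\times L(u)\to u^*C$, a map over the connected space $X$, is a weak equivalence on fibers. So $c$ is trivial over $X$.

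The fibration $c$ is classified by a map $\chi\colon Y\to B\Aut(\Phi)$, where $\Aut(\Phi)$ is the monoid of self-equivalences of $\Phi$. This monoid is a union of components of $\map(\Phi,\Phi)$, so it is $X$-null, and hence $B\Aut(\Phi)$ is $\Sigma X$-null. Since $\chi$ is null-homotopic on $X$, it factors up to homotopy through the $\Sigma X$-acyclic space $Y/X$, and so it is null-homotopic. Thus $c$ is trivial and has a section. As $C$ is connected, this section is homotopic to a pointed map. Therefore $Y$ is a retract of $C\gg X$.
\end{proof}

For the second inequality, let $X\subset Y$ be connected pointed spaces and let $V\to Y/X$ be a pointed Kan fibration with fiber $K$. The pull-back $Y'=Y\times_{Y/X}V$ contains $X\times K$, and we regard $X=X\times\{*\}$ as a subspace of $Y'$.

\begin{prop}\label{prop pullback}
If $K$ is connected and $V>\Sigma X$, then $Y'/X>\Sigma X$.
\end{prop}

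\begin{proof}
The map $Y'\to V$ projects $X\times K$ onto $K$ and is a bijection on the remaining simplices. Hence
\[
\xymatrix{
(X\times K)/X\ \ar@{^(->}[r]\ar[d] & Y'/X\ar[d]\\
K\ \ar@{^(->}[r] & V
}
\]
is a push-out along an inclusion, and so a homotopy push-out.

Let $N$ be a connected pointed $\Sigma X$-null space, and let $\map(X,N)_0$ be the component of the constant maps. The inclusion $N\to\map(X,N)_0$ is a section of the evaluation fibration, and $\pi_i\map_*(X,N)=[\Sigma^iX,N]_*$ is trivial for $i\geq1$. So this inclusion is a weak equivalence. Because $K$ is connected, we obtain
\[
\map_*(K,N)\xrightarrow{\ \simeq\ }\map_*(K,\map(X,N)_0)=\map_*((X\times K)/X,N).
\]
Thus $\map_*(-,N)$ takes the left vertical map of the square to a weak equivalence, and therefore also the right one. The space $Y'/X$ is connected, and $\map_*(Y'/X,N)\simeq\map_*(V,N)\simeq *$.
\end{proof}

\section{Connected covers of acyclic spaces}

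Connected covers do not preserve $A$-acyclicity in general \cite[Example~6.1]{CFFS}. They do when $A$ is the suspension of a connected space, since the question then becomes one about simplicial groups.

\begin{lemma}\label{lem commutator}
Let $A$ be connected, and let $G$ be a simplicial group that is free in each degree. If $G>A$, then $[G,G]>A$.
\end{lemma}

\begin{proof}
Write $F_r$ for the free group on $r\geq0$ generators. Let $I$ be the category of pairs $(F_r,t)$ with $t\in[F_r,F_r]$, whose morphisms are the homomorphisms preserving the chosen elements. It has the terminal object $(F_0,1)$, so its nerve is contractible. For every group $H$, sending $\varphi$ to $\varphi(t)$ defines a natural map to a discrete space
\[
\varepsilon_H\colon\hocolim_{(F_r,t)\in I^{\mathrm{op}}}\Hom(F_r,H)\longrightarrow[H,H].
\]
Its source is the nerve of the category of triples $(F_r,t,\varphi\colon F_r\to H)$. If $H=F_s$, the triples lying over $h\in[H,H]$ form a category with terminal object $(H,h,\mathrm{id})$, so $\varepsilon_H$ is a weak equivalence. Both sides commute with directed unions of groups, so $\varepsilon_H$ is a weak equivalence for every free group $H$.

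Applying this in each degree of $G$ and taking diagonals gives
\[
[G,G]\simeq\hocolim_{(F_r,t)\in I^{\mathrm{op}}}\Hom(F_r,G).
\]
Since $\Hom(F_r,G)=G^r$, Lemma~\ref{lem formal}(1) shows that $[G,G]>A$.
\end{proof}

\begin{prop}\label{prop cover}
Let $A$ be connected and let $W$ be $k$-connected, $k\geq1$. If $W>\Sigma A$, then $W\langle k+1\rangle>\Sigma A$.
\end{prop}

\begin{proof}
Choose a reduced model of $W$ and let $G\simeq\Omega W$ be its Kan loop group. This simplicial group is free in each degree, and the abelianization $G\to G_{\ab}$ induces on $\pi_i$ the Hurewicz homomorphism $\pi_{i+1}W\to H_{i+1}W$ \cite[\S26]{May}.

We have $G>A$ by Theorem~\ref{thm loop}, hence $[G,G]>A$ by Lemma~\ref{lem commutator}, and hence $G_{\ab}>A$ by Lemma~\ref{lem formal}(2). A simplicial abelian group is equivalent to a product of Eilenberg--Mac\,Lane spaces \cite[\S24]{May}. So $G_{\ab}\langle k\rangle$ is a retract of $G_{\ab}$, and it is $A$-acyclic too.

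By the Hurewicz theorem, $P_kG\to P_kG_{\ab}$ is a weak equivalence. Passing to $k$-connected covers therefore does not change the fiber of $G\to G_{\ab}$, and we get a fibration sequence
\[
[G,G]\longrightarrow G\langle k\rangle\longrightarrow G_{\ab}\langle k\rangle.
\]
Its fiber and base are $A$-acyclic, so $\Omega(W\langle k+1\rangle)\simeq G\langle k\rangle>A$. Now apply Theorem~\ref{thm loop} again.
\end{proof}

\section{Cellularity of Postnikov sections}

Let $X$ be connected and pointed. We write all its homotopy groups multiplicatively. For a $\pi_1X$-invariant subgroup $R\subset\pi_kX$, let $\Gamma R$ be the subgroup generated by the elements $(\gamma\cdot r)r^{-1}$ with $\gamma\in\pi_1X$ and $r\in R$. For $k=1$ the action is conjugation. By definition, $P_nX$ is nilpotent exactly when, for each $1\leq k\leq n$, some iterate $\Gamma^s\pi_kX$ is trivial.

\begin{Def}
Let $k\geq1$. An inclusion $X\subset Y$ of connected spaces is a {\bf $(k,R)$-section} if $\pi_iY$ is trivial for $i>k$, and $\pi_iX\to\pi_iY$ is bijective for $i<k$ and surjective with kernel $R$ for $i=k$.
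\end{Def}

A $(k,1)$-section is a model for $X\to P_kX$. It is also a $(k+1,\pi_{k+1}X)$-section.

\begin{prop}\label{prop step}
If $X\subset Y$ is a $(k,R)$-section with $Y/X>\Sigma X$, then there is a $(k,\Gamma R)$-section $X\subset Y'$ with $Y'/X>\Sigma X$.
\end{prop}

\begin{proof}
Put $W=Y/X$, which is simply connected by van Kampen's theorem. The pair $(Y,X)$ is $k$-connected, and the boundary map identifies $\pi_{k+1}(Y,X)$ with $R$, compatibly with the action of $\pi_1X$. The relative Hurewicz theorem \cite[Theorem~4.37]{Hat} gives $H_i(Y,X)=0$ for $i\leq k$ and $H_{k+1}(Y,X)\cong R/\Gamma R$. Hence $W$ is $k$-connected, and the collapse map $\pi_{k+1}(Y,X)\to\pi_{k+1}W$ is the projection $R\to R/\Gamma R$.

Represent the cover $W\langle k+1\rangle\to W$ by a Kan fibration $V\to W$, and let $Y'=Y\times_WV$. The fiber is a $K(R/\Gamma R,k)$, which is connected. Proposition~\ref{prop cover} gives $V>\Sigma X$, and then Proposition~\ref{prop pullback} gives $Y'/X>\Sigma X$.

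It remains to read off the homotopy groups of $Y'$. The fibration $Y'\to Y$ shows that $\pi_iY'\cong\pi_iY$ for $i\neq k$. In degree $k$, the exact sequences of $X\to Y$ and $Y'\to Y$ form a commutative diagram
\[
\xymatrix{
1\ar[r] & R\ar[r]\ar[d] & \pi_kX\ar[r]\ar[d] & \pi_kY\ar[r]\ar@{=}[d] & 1\\
1\ar[r] & R/\Gamma R\ar[r] & \pi_kY'\ar[r] & \pi_kY\ar[r] & 1.
}
\]
The left vertical arrow is the composite
\[
\pi_{k+1}(Y,X)\to\pi_{k+1}(Y,Y')\cong\pi_{k+1}(W,V)\cong\pi_{k+1}W.
\]
Since $X$ maps to the base point of $V$, this is the collapse map. So $\pi_kX\to\pi_kY'$ is surjective with kernel $\Gamma R$.
\end{proof}

\begin{thm}\label{thm main}
Let $X$ be a pointed space and $n\geq0$. If $P_nX$ is nilpotent, then $P_nX\gg X$. If moreover $X$ is connected, the cofiber of $X\to P_nX$ is $\Sigma X$-acyclic.
\end{thm}

\begin{proof}
If $X$ is not connected, it has $S^0$ as a retract, and every pointed space is $X$-cellular. Suppose that $X$ is connected. The inclusion of $X$ in its cone is a model for $X\to P_0X$. It is a $(1,\pi_1X)$-section, and its cofiber $\Sigma X$ is $\Sigma X$-acyclic.

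For $1\leq k\leq n$, nilpotency means that finitely many applications of Proposition~\ref{prop step} turn a $(k,\pi_kX)$-section into a $(k,1)$-section, keeping the cofiber $\Sigma X$-acyclic. The result is a $(k+1,\pi_{k+1}X)$-section, so we can continue. We arrive at a model $X\subset Y$ for $X\to P_nX$ with $Y/X>\Sigma X$. Proposition~\ref{prop criterion} gives $P_nX\simeq Y\gg X$.
\end{proof}

\section{Applications}

We close by recovering Corollaries 7.5 and 7.2 of \cite{CFFS}. The first needs no nilpotency assumption, since the induction can be stopped at any stage.

\begin{cor}
For every connected $X$ and $s\geq0$, $K(\pi_1X/\Gamma^s\pi_1X,1)\gg X$.
\end{cor}

\begin{proof}
Starting from the cone, apply Proposition~\ref{prop step} $s$ times with $k=1$, and then apply Proposition~\ref{prop criterion}.
\end{proof}

\begin{cor}\label{cor stages}
Let $A$ and $Y$ be connected. If $Y$ is nilpotent and $Y\simeq P_nY$, then $C=\cell_AY$ is nilpotent and $C\simeq P_nC$.
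\end{cor}

\begin{proof}
The cover $c\colon C\to Y$ is a principal fibration \cite[Corollary~20.7]{Ch}. So $C$ is the connected homotopy fiber of a map out of a nilpotent space, and it is therefore nilpotent \cite[Section~II.2]{HMR}. Theorem~\ref{thm main} gives $P_nC\gg C\gg A$. Factor $c$ up to homotopy through $p\colon C\to P_nC$. By Theorem~\ref{thm cell}, the resulting map $P_nC\to Y$ lifts to a map $r\colon P_nC\to C$, and $rp\simeq\mathrm{id}$ because both maps lift $c$. Thus $C$ is a retract of $P_nC$.
\end{proof}

\end{document}
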